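# A short construction of equivariant $v_1$-self maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balderrama, Hou and Zhang constructed $K$-theory equivalences $\Sigma^VC(X)_{(p)}\to C(X)_{(p)}$, where $X$ is a virtual $G$-set and $V$ is a fixed point free representation of a $p$-group $G$. We give a short proof of their theorem with the same bounds. It uses no Segal conjecture, completion theorem, $J$-spectrum or Toda bracket, and the form of the Adams conjecture that it needs is proved here. The proof applies to any $p$-local $G$-spectrum whose underlying spectrum is annihilated by the appropriate power of $p$.

## 1. Introduction

Let $G$ be a cyclic $p$-group or a generalized quaternion group, of order $p^n$. Let $V$ be a complex representation that is *fixed point free*, meaning that $G$ acts freely on its unit sphere $S(V)$. Assume that $d=\dim_{\mathbb C}V$ has the form

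$$d=p^kc(p-1)\quad(p\text{ odd}),\qquad d=2^{k-1}c\ \text{ with }k\ge3\quad(p=2),$$

where $p\nmid c$. For $X\in\pi_0S_G$, let $C(X)$ be the cofiber of $X\colon S_G\to S_G$.

**Theorem A** (Balderrama–Hou–Zhang [BHZ1, Theorem 1.0.1]). *Let $X$ have virtual cardinality $p^tc'$ with $p\nmid c'$. Assume $k+1\ge n+t$; when $(p,t)=(2,1)$, assume $k>n$. Then there is a map $\Sigma^VC(X)_{(p)}\to C(X)_{(p)}$ inducing an equivalence in $G$-equivariant $K$-theory.*

The condition for $(p,t)=(2,1)$ replaces the general one, as it does in [BHZ1, §4.3].

### Previous work

The nonequivariant construction is due to Adams [Ad2]. The case $G=C_2$, $X=[C_2]$, $d=4$ was found independently by Behrens and Carlisle [BC, Proposition 8.23], and has precursors in work of Crabb [Cr]. Burklund, Hausmann, Levy and Meier [BHLM, Theorem 1.10] recently gave a periodicity theorem for all finite groups. Their self maps exist after replacing $V$ by an unspecified multiple, so their theorem does not give the periods in Theorem A.

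The only proof of Theorem A that I know is the original one. It has three main parts.

1. It proves that $p^{k+1-n}\operatorname{tr}_e^G(j)=0$, where $j$ generates the image of $J$. This is computed in equivariant $J$-theory and lifted to the sphere by a natural splitting [BHZ2, Proposition 2.2.3]. That splitting rests on the Segal conjecture and the space-level Adams conjecture.
2. It shows that an equivariant Toda bracket $\langle X,\alpha,X\rangle$ contains zero, using a theorem of Baues and Muro on power operations in $\mathbb E_\infty$ rings.
3. It detects the equivalence using Adams's nonequivariant lemma and the Atiyah–Segal completion theorem.

### What is new

We read off the relation in part 1 from the cofiber sequence of a Thom space. Part 2 disappears, because the self map comes from two applications of exactness. Part 3 becomes the evaluation of one Chern character. The argument never uses the equivariant cell structure of $C(X)$, so it proves a stronger statement.

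**Theorem B.** *Let $G$ and $V$ be as above, and suppose $s=k+1-n\ge0$. Let $Z$ be any $p$-local $G$-spectrum such that $p^s$ annihilates the identity map of its underlying nonequivariant spectrum. Then there is a $G$-map $v\colon\Sigma^VZ\to Z$ such that $KU_G\wedge v$ is an equivalence.*

**Theorem B implies Theorem A.** The underlying spectrum of $C(X)_{(p)}$ is the Moore spectrum $S/p^t$. Its identity map has order $p^t$, except that the order is $4$ when $p^t=2$ [AT, §1]. The hypotheses of Theorem A say exactly that this order divides $p^s$. ∎

Three ideas are retained from [BHZ1, BHZ2]: passing to a rational representation, the Adams operation formula (2) below, and aiming for the relation (3). All three steps are proved here, and no result of those papers is used.

## 2. Conventions and classical inputs

All $G$-spectra are genuine. The *degree* of an equivariant map of spheres is its nonequivariant degree. Write $\nu$ for the $p$-adic valuation, and put

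$$\ell=p+1.$$

For odd $p$, let $K=KU$ and take vector bundles to be complex. For $p=2$, let $K=KO$ and take them to be real. A representation also denotes the corresponding constant bundle. Every $G$-bundle on a compact space is a summand of a constant one [Se, Proposition 2.4].

We use three classical facts.

**(F1) Bott periodicity** [At]. Let $W$ be a complex representation. Then $\widetilde{KU}_G(S^W)$ is free over $R(G)$ on the Bott class $\beta_W$, and multiplication by $\beta_W$ is an equivalence $\Sigma^WKU_G\to KU_G$. The restriction of $\beta_W$ to $S^0$ has character $g\mapsto\det(1-g\mid W)$.

If $G$ acts through $SU(W)$ and $4\mid\dim_{\mathbb C}W$, then $\beta_W$ is the complexification of a free generator of $\widetilde{KO}_G(S^W)$ over $RO(G)$. Both generators remain generators when the action is forgotten.

**(F2) The $e$-invariant of $J$** [Ad2, §§7, 10]. Let $\beta$ generate $\widetilde K(S^{2d})$, so that $\psi^\ell\beta=\ell^d\beta$. Put $j=J(\beta)\in\pi_{2d-1}S$. The Thom space of a bundle with reduced class $a\beta$ has stable attaching map $\pm aj$.

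The complex $e$-invariant $e(j)\in\mathbb Q/\mathbb Z$ is the value of $\operatorname{ch}(r)$ on the top cell, for any extension $r\colon S^0\cup_je^{2d}\to KU$ of the unit. It equals $\pm B_d/d$ for $K=KU$, and $\pm B_d/2d$ for $K=KO$ with $4\mid d$. Here $B_d$ is the $d$th Bernoulli number, with $B_2=1/6$.

**(F3) The transfer** [BG]. Let a compact Lie group $\Gamma$ act smoothly on a closed manifold $M$. There is a representation $L$, which may be taken complex, and a based $\Gamma$-map $S^L\to M_+\wedge S^L$ whose composite with the projection to $S^L$ has degree $\chi(M)$. If $M$ is the quotient of $\Gamma$ by the normalizer of a maximal torus, then $\chi(M)=1$.

Our $d$ is even and divisible by $p-1$, so $\nu(B_d)=-1$ by the von Staudt–Clausen theorem. Also, $\nu(\ell^d-1)$ equals $\nu(d)+1$ for odd $p$ and $\nu(d)+2$ for $p=2$. Hence

$$\nu(\ell^d-1)=k+1,\qquad \nu(\varepsilon)=-(k+1)\ \text{ for every }\varepsilon\equiv\pm e(j)\bmod\mathbb Z_{(p)}.\tag{1}$$

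## 3. Power maps

The following lemma is a known form of the equivariant Adams conjecture; compare [Mc]. Its proof combines Adams's power maps [Ad1] with the transfer, in the manner of [BG, Ni, Ha]. It is short because we need to control only the nonequivariant degree.

**Lemma.** *Let $\xi$ be a $G$-bundle of even real rank over a compact $G$-space. There are $G$-bundles $\xi_0,\xi_1$ with*

$$\xi_0-\xi_1=\xi-\psi^\ell\xi$$

*in $K_G$, and a fiberwise based $G$-map $S^{\xi_0}\to S^{\xi_1}$ of degree prime to $p$ on each fiber.*

Here $S^{\xi_i}$ is the fiberwise one-point compactification.

*Proof.* Let the real rank be $2m$. Put $(\Gamma,\Gamma_1)=(U(m),U(1))$ in the complex case and $(\Gamma,\Gamma_1)=(O(2m),O(2))$ in the real case. Let $E=\mathbb C^m$ be the standard representation of $\Gamma$, regarded as real in the real case.

Choose a Sylow $p$-subgroup $P\le\Sigma_m$ and put $H=\Gamma_1\wr P$. The manifold $\Gamma/H$ is connected. Since $\Gamma_1\wr\Sigma_m$ is the normalizer of a maximal torus, (F3) gives $\chi(\Gamma/H)=[\Sigma_m:P]$, which is prime to $p$.

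Let $\theta\colon H\to H$ be the homomorphism that raises elements of the torus $U(1)^m$ to the $\ell$th power and fixes $P$. In the real case it also fixes the complex conjugations of the coordinates. The map $(z_i)\mapsto(z_i^\ell)$ is then an $H$-map $S^E\to S^{\theta^*E}$ of degree $\ell^m$.

We claim that $\theta^*E=\psi^\ell E$ over $H$. Let $h=(a_1,\dots,a_m;\sigma)\in H$. Since $\sigma$ has $p$-power order, $\sigma$ and $\sigma^\ell$ fix the same indices. Therefore

$$\operatorname{trace}(h^\ell)=\sum_{\sigma(i)=i}\operatorname{trace}(a_i^\ell)=\operatorname{trace}(\theta(h)).$$

In the real case a reflection $a_i$ contributes zero to both sides, because $\ell=3$ is odd. This proves the claim.

Write $\psi^\ell E=A_1-A_0$ for representations $A_0,A_1$ of $\Gamma$. By the claim, $\theta^*E\oplus A_0\cong A_1$ over $H$. So we have an $H$-map $\varphi\colon S^{E\oplus A_0}\to S^{A_1}$ of degree $\pm\ell^m$. Extend it to the $\Gamma$-map

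$$(\Gamma/H)_+\wedge S^{E\oplus A_0}\to S^{A_1},\qquad (gH,x)\mapsto g\varphi(g^{-1}x).$$

Precomposing with the transfer (F3) gives a $\Gamma$-map

$$S^{E\oplus A_0\oplus L}\to S^{A_1\oplus L}.$$

As $\Gamma/H$ is connected, its degree is $\pm\ell^m\chi(\Gamma/H)$, which is prime to $p$.

Finally, give $\xi$ a $G$-invariant metric. Its frame bundle $F$ is a principal $\Gamma$-bundle with a commuting $G$-action. Take $\xi_0=F\times_\Gamma(E\oplus A_0\oplus L)$ and $\xi_1=F\times_\Gamma(A_1\oplus L)$, with the associated map. Forming associated bundles commutes with exterior powers, and hence with $\psi^\ell$. Thus $\xi_0-\xi_1=\xi-\psi^\ell\xi$. ∎

## 4. Proof of Theorem B

If $s=0$, then $Z$ is nonequivariantly contractible. Since $S(V)$ is free, $S(V)_+\wedge Z\simeq *$. So the natural map $Z\to\Sigma^VZ$ is an equivalence, and we take $v$ to be its inverse.

Assume from now on that $s\ge1$, that is, $k\ge n$. Put

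$$N=\frac{1-\ell^d}{|G|}.$$

By (1), this is an integer with $\nu(N)=s$.

### Step 1. A rational representation

*There is a fixed point free representation $W$ of complex dimension $d$, defined over $\mathbb Q$, and a $G$-map $f\colon S^V\to S^W$ of degree prime to $p$.*

If $G$ is trivial, take $W=V$ and $f=\mathrm{id}$. Otherwise $G$ has a unique subgroup $C_p$ of order $p$. The complement of the $C_p$-fixed vectors in $\mathbb C[G]$ is fixed point free and defined over $\mathbb Q$. Its dimension $p^{n-1}(p-1)$ divides $d$, since $k\ge n$. Let $W$ be the multiple of it that has dimension $d$.

Both $S(V)$ and $S(W)$ are free $G$-complexes of dimension $2d-1$, and both are $(2d-2)$-connected. So there are $G$-maps in both directions. The Lefschetz number $1-\deg$ of their composite is divisible by $|G|$, because the cellular chain groups are free $\mathbb Z[G]$-modules. Both maps therefore have degree prime to $p$, and suspending gives $f$.

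Note that $G$ acts through $SU(W)$. Indeed, $W$ has a real form of even dimension $d$, on which an orthogonal map of determinant $-1$ would fix a nonzero vector. By (F1) there is thus a Bott generator $b\in\widetilde K_G(S^W)$. Take $\beta$ in (F2) to be its underlying class.

### Step 2. The Adams operation on the Bott class

Choose a small open ball $D\subset W\setminus\{0\}$ whose translates have disjoint closures. Collapsing the complement of these translates gives a $G$-map

$$q\colon S^W\to Y:=G_+\wedge S^{2d}.$$

Equivariant maps out of $Y$ correspond to nonequivariant maps out of $S^{2d}$. So $\beta$ and $j$ determine a class $\tilde\beta\in\widetilde K_G(Y)$ and a stable $G$-map $\tilde\jmath\colon Y\to S^1$. We claim that

$$b-\psi^\ell b=N\,q^*\tilde\beta.\tag{2}$$

Every class in $\widetilde K_G(S^W)$ has the form $ab$ for a virtual representation $a$. Its restriction to $S^0$ determines the character values $a(g)$ for $g\ne1$, since $\det(1-g\mid W)\ne0$. Its underlying nonequivariant class determines $a(1)$. So it suffices to check (2) after these two restrictions.

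On $S^0$, the right side vanishes because $q(S^0)=*$. The left side vanishes because the character $\det(1-g\mid W)$ is rational-valued, and $\psi^\ell$ acts on character values by a Galois automorphism.

Nonequivariantly, the left side is $(1-\ell^d)\beta$. The right side is $N|G|\beta$, since $G$ preserves the orientation of $W$. This proves (2).

### Step 3. A relation in stable homotopy

We claim that, $p$-locally,

$$\tilde\jmath\circ Nq=0\colon\ S^W\to S^1.\tag{3}$$

Write $b=\xi-R$, where $\xi$ is a $G$-bundle and $R$ is an even multiple of the regular representation. Then $\xi$ has even rank and $\psi^\ell R=R$. Also write $N\tilde\beta=\gamma-U$, where $\gamma$ is a $G$-bundle on $Y$ with fiber $U$ at the basepoint. By (2) and the Lemma,

$$q^*\gamma-U=\xi_0-\xi_1,$$

and there is a fiberwise $G$-map $S^{\xi_0}\to S^{\xi_1}$ of degree prime to $p$.

Choose a $G$-bundle $\zeta$ with $\xi_0\oplus U\oplus\zeta\cong q^*\gamma\oplus\xi_1\oplus\zeta$, and enlarge it so that $U'=\xi_1\oplus\zeta$ is constant. Add $U\oplus\zeta$ to both $\xi_i$, and add $U'$ to both $\gamma$ and $U$. We may then assume that $\xi_0=q^*\gamma$ and $\xi_1=U$.

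The fiberwise map now gives a $G$-map $\operatorname{Th}(q^*\gamma)\to S^U$ out of the Thom space. Its restriction $h\colon S^U\to S^U$ to the fiber over $\infty$ has degree prime to $p$.

Including the fibers over the basepoints gives a map of cofiber sequences

$$\begin{array}{ccccccc}
S^U&\to&\operatorname{Th}(q^*\gamma)&\to&S^W\wedge S^U&\to&\Sigma S^U\\
\Vert&&\downarrow&&\quad\downarrow{\scriptstyle q\wedge1}&&\Vert\\
S^U&\to&\operatorname{Th}(\gamma)&\to&Y\wedge S^U&\xrightarrow{\ \partial\ }&\Sigma S^U.
\end{array}$$

To identify the third column, trivialize $q^*\gamma$ over the equivariantly contractible space $W$; its fiber at $0$ is $U$. Restricting this trivialization to $G\cdot D=Y\setminus\{*\}$ trivializes $\gamma$ there.

Since $h$ extends over $\operatorname{Th}(q^*\gamma)$, we have $\Sigma h\circ\partial\circ(q\wedge1)=0$. A $G$-map out of $Y\wedge S^U$ is determined by its nonequivariant restriction to $S^{2d}\wedge S^U$. There, $\partial$ is stably $\pm Nj$ by (F2). Hence $\Sigma h\circ\partial=\pm\deg(h)N\tilde\jmath$ stably. As $\deg(h)$ is prime to $p$, this proves (3).

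### Step 4. The self map

From now on all spectra are $p$-local. Form the cofiber sequence

$$S^0\xrightarrow{\ i\ }Q\xrightarrow{\ \pi\ }Y\xrightarrow{\ \tilde\jmath\ }S^1.$$

By (3), there is a $G$-map $w\colon S^V\to Q$ with $\pi w=Nqf$.

The $G$-spectrum $Y\wedge Z$ is induced from the underlying spectrum of $\Sigma^{2d}Z$. Since $p^s\mid N$, its identity map is annihilated by $N$. Thus $\pi w\wedge1_Z=0$. By exactness there is a $G$-map $v\colon\Sigma^VZ\to Z$ with

$$(i\wedge1_Z)\circ v=w\wedge1_Z.\tag{4}$$

### Step 5. Its effect in $K$-theory

The unit $\iota\colon S^0\to KU_G$ extends to a $G$-map $r\colon Q\to KU_G$, because the obstruction lies in $[\Sigma^{-1}Y,KU_G]^G=\pi_{2d-1}KU=0$. By (F1), $rw=u\beta_V$ for some $u\in R(G)_{(p)}$. Composing (4) with $r\wedge1_Z$ gives

$$(\iota\wedge1_Z)\circ v=u\beta_V\wedge1_Z.$$

So $KU_G\wedge v$ is multiplication by $u\beta_V$. It remains to show that $u$ is a unit.

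Forget the action, and let $z\in H_{2d}(Q;\mathbb Q)\cong H_{2d}(Y;\mathbb Q)$ be the class of the cell $D$. This cell is attached by $\pm j$, so $\varepsilon=\langle\operatorname{ch}(r),z\rangle$ represents $\pm e(j)$ modulo $\mathbb Z_{(p)}$. The class $\operatorname{ch}(r)$ is $G$-invariant, since $r$ is an equivariant $K$-theory class. Also $w_*[S^V]=N\deg(f)\sum_{g\in G}gz$. Therefore

$$\pm u(1)=\langle\operatorname{ch}(rw),[S^V]\rangle=N|G|\deg(f)\,\varepsilon=(1-\ell^d)\deg(f)\,\varepsilon.$$

By (1), this is a unit of $\mathbb Z_{(p)}$.

Let $\omega$ be a primitive $p^n$th root of unity. The ring $\mathbb Z_{(p)}[\omega]$ is local, and $\omega\equiv1$ modulo its maximal ideal. So every character value $u(g)$ is congruent to $u(1)$ and is a unit. These values are the eigenvalues of multiplication by $u$ on $R(G)_{(p)}$. That map therefore has unit determinant, and $u$ is invertible. By (F1), $KU_G\wedge v$ is an equivalence. ∎

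## References

- **[Ad1]** J. F. Adams, *On the groups $J(X)$. I*, Topology 2 (1963), 181–195.
- **[Ad2]** J. F. Adams, *On the groups $J(X)$. IV*, Topology 5 (1966), 21–71.
- **[AT]** S. Araki and H. Toda, *Multiplicative structures in mod $q$ cohomology theories. I*, Osaka J. Math. 2 (1965), 71–115.
- **[At]** M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.
- **[BHZ1]** W. Balderrama, Y. Hou and S. Zhang, *Equivariant $v_{1,\vec0}$-self maps*, arXiv:2503.15852.
- **[BHZ2]** W. Balderrama, Y. Hou and S. Zhang, *$C_{p^n}$-equivariant Mahowald invariants*, arXiv:2411.00421.
- **[BG]** J. C. Becker and D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975), 1–12.
- **[BC]** M. Behrens and J. Carlisle, *Periodic phenomena in equivariant stable homotopy theory*, arXiv:2406.19352.
- **[BHLM]** R. Burklund, M. Hausmann, I. Levy and L. Meier, *Periodicity in $G$-spectra*, arXiv:2612.04707.
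- **[Cr]** M. C. Crabb, *$\mathbb Z/2$-Homotopy Theory*, London Math. Soc. Lecture Note Series 44, Cambridge University Press, 1980.
- **[Ha]** S. Hashimoto, *The transfer map in the $KR_G$-theory*, Osaka J. Math. 18 (1981), 501–507.
- **[Mc]** J. E. McClure, *On the groups $JO_GX$. I*, Math. Z. 183 (1983), 229–253.
- **[Ni]** G. Nishida, *The transfer homomorphism in equivariant generalized cohomology theories*, J. Math. Kyoto Univ. 18 (1978), 435–451.
- **[Se]** G. Segal, *Equivariant $K$-theory*, Publ. Math. IHÉS 34 (1968), 129–151.
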